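\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\mathsf T}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\avec}{\mathbf a}
\newcommand{\bvec}{\mathbf b}
\title{Isospectral manifolds are dense\\ for the planar Neumann--Poincar\'e operator}
\author{Claude}
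\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How exceptional is it for inequivalent planar domains to share their Neumann--Poincar\'e spectrum? We show that this happens arbitrarily close to every shape. Each $C^\infty$ neighbourhood of each smooth Jordan domain contains an infinite-dimensional real-analytic family of analytic domains that have the same spectrum and are pairwise inequivalent under extended M\"obius transformations. Positive curvature and an axis of symmetry can be retained, and finitely many further measurements can be held constant. We also prove that any finite collection of domains has arbitrarily small perturbations whose eigenvalues agree from some index onwards. The proofs approximate the exterior conformal map by one that opens finitely many slits. The small eigenvalues are then governed by a periodic limiting problem, whose squared eigenfunctions are independent for a dense set of slits.
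\end{abstract}

\section{Introduction}
Two planar domains can have the same Neumann--Poincar\'e (NP) spectrum without being related by an extended M\"obius transformation. Ammari and Colbrook \cite{AC} proved this with a pair of lemniscates built from an exceptional factorisation in degree seven. Is non-uniqueness equally exceptional? We show that it is dense, and that it comes in infinite-dimensional families. Thus there is no smooth Jordan domain in a neighbourhood of which the spectrum determines the shape.

For a bounded smooth Jordan domain $D$ with exterior unit normal $\nu$, the NP operator is
\[
 K_D^*[\varphi](x)=\frac1{2\pi}\int_{\partial D}\frac{(x-y)\cdot\nu_x}{|x-y|^2}\varphi(y)\dd s_y .
\]
As in \cite{AC}, its spectrum is taken on densities of mean zero and includes multiplicities. The nonzero eigenvalues are $\pm\lambda_k(D)$, with $\lambda_1\ge\lambda_2\ge\cdots$; see \cite{KPS}. We call two domains \emph{equivalent} if a M\"obius map, possibly composed with complex conjugation, carries one boundary onto the other. Equivalent domains are isospectral.

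The study of these eigenvalues by conformal mapping goes back to Schiffer \cite{Schiffer}, and they decay exponentially for analytic boundaries \cite{AKM}. They are also plasmonic resonances, from which shapes in particular families are reconstructed in \cite{APRYZ}. Besides the counterexample, \cite{AC} proves that $m$ eigenvalues determine $m$ real Laurent coefficients on a cone near the disk, when the higher coefficients are prescribed. At the disk the linearised problem is one for a weighted Hankel matrix. Unweighted Hankel operators have a complete inverse spectral theory, with large isospectral sets \cite{MPT,GG}. That theory depends on an exact relation with the isometric shift, which is not available here.

Our first result concerns an arbitrary analytic domain. Arbitrarily near it we construct a family with two infinite-dimensional parameters. The spectrum determines the first parameter and is independent of the second, and no two members of the family are equivalent. The construction also works with real Laurent coefficients, so a restriction on the higher coefficients, such as the one in \cite{AC}, is necessary near every symmetric domain. Our second result shows that the tail of the spectrum carries no continuous geometric information. This contrasts with three dimensions, where the Weyl coefficient is expressed by the Willmore energy and Euler characteristic \cite{Miyanishi}.

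The difficulty is that infinitely many exponentially small eigenvalues must be held fixed, while nothing is known about their gaps or eigenfunctions for a general domain. We first replace the exterior map by a nearby map whose only singularities are $m$ slits, chosen as a polynomial preimage of an interval. The singular part of the Grunsky kernel then depends on the slits alone, and the small eigenvalues obey a periodic limiting problem. For a dense set of slits this problem has simple eigenvalues whose squared eigenfunctions are independent. Deformations along the slits therefore control all but finitely many eigenvalues. The constant rank theorem deals with the rest.

Several ingredients are borrowed. Squared eigenfunctions are used to construct isospectral manifolds as in Sturm--Liouville theory \cite{PT}. Polynomial preimages are a standard source of periodicity for orthogonal polynomials \cite{GVA}, and approximation by slit maps goes back to Loewner. Chebyshev expansions of a different, real Grunsky-type kernel on a single arc appear in \cite{CJV}. Our uniform estimates use limit operators \cite{RRS} and the exponential weights of Combes and Thomas \cite{CT}.

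Section~\ref{sec:main} states and proves the isospectral theorem. Section~\ref{sec:tails} treats spectral tails, and Section~\ref{sec:conclusion} records what remains open.

\section{Dense non-uniqueness}\label{sec:main}
\subsection{The family and the isospectral theorem}
We call a map \emph{normalised} if $\Psi(w)=w+O(w^{-1})$ at infinity, and \emph{real} if it commutes with conjugation. After a similarity, every smooth Jordan domain is bounded by $\Psi(\T)$ for a normalised conformal map $\Psi$ of $\{|w|>1\}$. If the domain has an axis of symmetry, we may take $\Psi$ real.

\begin{theorem}[Isospectral manifolds near every domain]\label{thm:main}
Let $\Psi_0$ be normalised and univalent in $|w|>r_0$, and let $r_0<r<1$ and $\varepsilon>0$. There are open balls $\mathcal X,\mathcal Y$ in infinite-dimensional real Banach spaces, and a real-analytic family $\Psi_{\avec,\bvec}$, $(\avec,\bvec)\in\mathcal X\times\mathcal Y$, of normalised univalent maps of $\{|w|>r\}$, with the following properties. Write $D_{\avec,\bvec}$ for the domain bounded by $\Psi_{\avec,\bvec}(\T)$.
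\begin{enumerate}
\item[(i)] $|\Psi_{\avec,\bvec}-\Psi_0|<\varepsilon$ on $\{|w|>r\}$.
\item[(ii)] $D_{\avec,\bvec}$ and $D_{\avec',\bvec'}$ have the same NP spectrum if and only if $\avec=\avec'$.
\item[(iii)] They are equivalent only if $(\avec,\bvec)=(\avec',\bvec')$.
\end{enumerate}
If $\Psi_0$ is real, the whole family can be chosen real.
\end{theorem}

\begin{corollary}[Failure of local uniqueness]\label{cor:smooth}
Every $C^\infty$ neighbourhood of a smooth Jordan domain $D$ contains an infinite-dimensional real-analytic family of analytic, isospectral, pairwise inequivalent domains. If $D$ has positive curvature or an axis of symmetry, they can be chosen with the same property. Any finitely many functionals that depend real analytically on the boundary, such as area and perimeter, can also be made constant on the family.
\end{corollary}

Subsections~\ref{sec:slits} and~\ref{sec:grunsky} introduce the slit maps and put their Grunsky operators in a normal form. Subsections~\ref{sec:limit} and~\ref{sec:nondeg} analyse the limiting problem, and Subsection~\ref{sec:estimates} proves that the map to the spectral tail is a submersion. Constants $C$ and $\theta\in(0,1)$ may increase from line to line.

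\subsection{Slits and conformal geometry}\label{sec:slits}
Put $\mathcal I=[-2,2]$. For $\rho>1$, let $E_\rho$ be the interior of the ellipse $\{u+u^{-1}:|u|=\rho\}$. \emph{Slit data} of degree $m\ge2$ consist of $\rho$, a monic polynomial $P$ of degree $m$ with all critical values in $E_\rho\setminus\mathcal I$, and a conformal map $g$ of the Jordan domain $\Omega=P^{-1}(E_\rho)$ onto $\D$. The set
\[
 S=g(P^{-1}(\mathcal I))\subset\D
\]
consists of $m$ disjoint analytic arcs, the slits. Let $\zeta_1,\dots,\zeta_m$ be the branches of $P^{-1}$ near $\mathcal I$, and set
\[
 w_\alpha(u)=g\bigl(\zeta_\alpha(u+u^{-1})\bigr),\qquad 1\le\alpha\le m.
\]
This function is holomorphic near $\T$ and invariant under $u\mapsto u^{-1}$. For $|u|>1$ it is a conformal coordinate around the $\alpha$th slit.

\begin{definition}
An \emph{opening} of $S$ is a normalised conformal map $\Psi$ from $\widehat\C\setminus S$ onto the complement $U$ of $m$ disjoint closed analytic Jordan domains $\overline H_1,\dots,\overline H_m$.
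\end{definition}

By Schwarz reflection, the maps $\Psi_\alpha=\Psi\circ w_\alpha$ extend univalently, with disjoint images, to a neighbourhood of an annulus $\theta\le|u|\le\theta^{-1}$. We number the holes so that $\Psi_\alpha(\T)=\partial H_\alpha$.

\begin{lemma}[Approximation by openings]\label{lem:approx}
Let finitely many normalised maps, univalent in $|w|>r_0$, be given, and let $r_0<r<1$ and $\varepsilon>0$. There are a real polynomial $P_0$ and a number $\rho_0$ with the following property. Every $(P,\rho)$ near $(P_0,\rho_0)$ belongs to slit data with $S\subset\{|w|<r\}$, and each given map is within $\varepsilon$, on $\{|w|>r\}$, of an opening of $S$. If $P$ and the map are real, so are $g$ and the opening.
\end{lemma}
\begin{proof}
We use the normalised quasiconformal map associated with a compactly supported Beltrami coefficient. These maps converge uniformly if the coefficients converge almost everywhere, with supports in a fixed disk and moduli at most a fixed $k<1$ \cite[Section~5.3]{AIM}. Fix $r_1\in(r_0,r)$. Extend a given map $\Psi_0$ from $\{|w|\ge r_1\}$ to a quasiconformal map $f$ of the plane.

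\emph{1. Radial slits.} Let $H$ be an analytic Jordan domain, symmetric about $\R$, with closure in the slit disk $\{|z|<r_1^m\}\setminus(-\infty,0]$. Let $\chi(z)=z+O(1)$ map its exterior onto $\{|z|>c\}$. Then $c<-\chi(0)\le r_1^m$, because $\log|\chi(0)|$ is the mean of $\log|z|$ for the equilibrium measure of $\overline H$. Hence $\chi+c^2/\chi-\chi(0)-c^2/\chi(0)$ fixes $0$ and maps the exterior onto the complement of a segment $[t_1,t_2]\subset(0,4r_1^m]$. Let $\sigma$ be its inverse, and set
\[
 \Psi_H(w)=w\bigl(\sigma(w^m)/w^m\bigr)^{1/m}.
\]
This maps the complement of $S_0=\{w^m\in[t_1,t_2]\}$ conformally onto the complement of $\{z^m\in\overline H\}$. It is univalent in $|w|>4^{1/m}r_1$ and equals $w+O(w^{1-m})$. By the area theorem, it tends to the identity on $\{|w|>r\}$ as $m\to\infty$, uniformly in $H$. Fix $m$ so large that $4^{1/m}r_1<r$ and $|f\circ\Psi_H-\Psi_0|<\varepsilon/3$ there.

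Take $H'\Subset H$, restrict the Beltrami coefficient of $f$ to $\{z^m\in H'\}$, and let $f_H$ be the corresponding normalised map. It is conformal near the closure of the image of $\Psi_H$. As $H'$ and $H$ exhaust the slit disk, $f_H\to f$ uniformly. Thus $\Psi=f_H\circ\Psi_H$ opens $S_0$ and is within $2\varepsilon/3$ of $\Psi_0$. One choice of $m$ and $H$ serves all the given maps.

Choose $\rho_0$ so that $\mathcal I$ has the same hyperbolic length in $E_{\rho_0}$ as $[t_1,t_2]$ has in $\D$. There is then a real conformal map $\gamma:\D\to E_{\rho_0}$, with $\gamma'(0)>0$, taking $[t_1,t_2]$ to $\mathcal I$. The polynomial $P_0(\zeta)=\zeta^m+\gamma(0)$ and the map $g_0^{-1}(w)=(\gamma(w^m)-\gamma(0))^{1/m}$ give slit data with slits $S_0$.

\emph{2. Nearby slits.} Let $(P,\rho)\to(P_0,\rho_0)$, with $g(0)=0$ and $g'(0)>0$. The kernel theorem gives $g\to g_0$ locally uniformly. The conformal maps $g\circ\zeta_\alpha\circ P_0\circ g_0^{-1}$ carry the old slits to the new ones, and tend to the identity on fixed neighbourhoods of the slits. Using a fixed cutoff, join them to the identity. This gives diffeomorphisms $\varphi$, tending to the identity in $C^1$, that are conformal near $S_0$ and satisfy $\varphi(S_0)=S$. The Beltrami coefficient of $\varphi\circ\Psi^{-1}$ has support in a fixed compact subset of the image of $\Psi$ and tends to zero. If $\widetilde f$ is its normalised map, then $\widetilde f\circ\Psi\circ\varphi^{-1}$ is an opening of $S$ and tends to $\Psi$.

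In the real case every choice can be made symmetrically.
\end{proof}

\subsection{The Grunsky operator and the NP spectrum}\label{sec:grunsky}
Define the Grunsky matrix $B$ of a normalised exterior map by
\[
 \log\frac{\Psi(w)-\Psi(w')}{w-w'}=-\sum_{k,l\ge1}\frac{B_{kl}}{\sqrt{kl}}\,w^{-k}w'^{-l}.
\]
By \cite[Proposition~3.1]{JL}, the mean-zero NP operator is similar to $\frac12\bigl(\begin{smallmatrix}0&\overline B\\B&0\end{smallmatrix}\bigr)$. Hence $2\lambda_k$ is the $k$th singular value $s_k$ of $B$.

Let $\Psi$ be an opening of $S$. The kernel
\[
 \mathcal G(w,w')=\frac{\Psi'(w)\Psi'(w')}{(\Psi(w)-\Psi(w'))^2}-\frac1{(w-w')^2}
\]
is holomorphic off $S$ in each variable. For $\Phi,\Xi$ holomorphic near $S$, put
\[
 \beta(\Phi,\Xi)=\frac1{(2\pi\ii)^2}\oint\!\oint\Phi(w)\,\Xi(w')\,\mathcal G(w,w')\dd w\dd w',
\]
where both contours go once around each slit. Since $\mathcal G$ has a single-valued primitive in each variable, $\beta$ annihilates locally constant functions. Let $\mathcal D$ be the space of holomorphic functions on $\D$, modulo constants, with finite norm $\norm\Phi^2=\pi^{-1}\int_\D|\Phi'|^2$. In its orthonormal basis $w^k/\sqrt k$, the matrix of $\beta$ is $-B$.

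We use two further systems of coordinates. The first consists of the Chebyshev coefficients on the slits:
\begin{equation}\label{eq:y}
 \Phi(w_\alpha(u))=\text{constant}+\sum_{k\ge1}y_{\alpha,k}\,\frac{u^k+u^{-k}}{\sqrt k},\qquad y\in\ell^2(\N;\C^m).
\end{equation}
Let $\mathcal Z$ be the set of invertible complex symmetric matrices $Z$ on this space whose blocks satisfy $|(Z-I)_{kl}|\le C\theta^{k+l}$ for some $C$ and $\theta<1$.

\begin{lemma}[Normal form on the slits]\label{lem:Z}
For each opening there is $Z\in\mathcal Z$ such that $\beta(\Phi,\Xi)=y^\tr Zy'$, where $y,y'$ are the coefficients of $\Phi,\Xi$.
\end{lemma}
\begin{proof}
Put $w=w_\alpha(u)$ and $w'=w_{\alpha'}(u')$. For $\alpha\ne\alpha'$, the form $\mathcal G\dd w\dd w'$ is holomorphic near $\T^2$. For $\alpha=\alpha'$, the differences $\Psi(w)-\Psi(w')$ and $w-w'$ are nonvanishing holomorphic multiples of $u-u'$ and $(u-u')(1-1/(uu'))$, respectively. Thus, for $|u|,|u'|>1$,
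\[
 \mathcal G\dd w\dd w'=\Bigl(\sum_{k\ge1}k(uu')^{-k-1}+\text{a function holomorphic near }\T^2\Bigr)\dd u\dd u'.
\]
The series contributes $y^\tr y'$, and the holomorphic terms contribute exponentially decaying entries.

It remains to prove that $Z$ is injective, since $Z-I$ is compact. If $Zy=0$, then $y$ decays exponentially, and \eqref{eq:y} defines a function $\Phi$ near $S$ with $\beta(\Phi,\cdot)=0$. Testing against $(w'-w'')^{-1}$ gives $\oint\Phi(w)\mathcal G(w,w'')\dd w=0$ for $w''\notin S$. The second term of $\mathcal G$ contributes nothing, by Cauchy's theorem. Therefore the Cauchy integral of $\Phi\circ\Psi^{-1}$ over $\partial U$ has zero derivative on $U$, and so vanishes there. By the jump formula, $\Phi\circ\Psi^{-1}$ on $\partial H_\alpha$ is the boundary value of a function $F_\alpha$ holomorphic in $H_\alpha$. Green's formula gives
\[
 \int_{H_\alpha}|F_\alpha'|^2=\frac1{2\ii}\oint_\T\overline{\Phi\circ w_\alpha}\dd(\Phi\circ w_\alpha)=0,
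\]
because $u\mapsto u^{-1}$ preserves $\Phi\circ w_\alpha$ and reverses $\T$. Hence $y=0$.
\end{proof}

The second system is adapted to the norm. Let $\mathsf U_k(u+u^{-1})=\sqrt k\,(u^k-u^{-k})/(u-u^{-1})$, and write
\begin{equation}\label{eq:x}
 (\Phi\circ g)'(\zeta)=\sum_{k\ge1}\sum_{j=0}^{m-1}x_{k,j}\,\zeta^j\,\mathsf U_k(P(\zeta)),\qquad \Delta=\diag(\rho^k).
\end{equation}
Define $m\times m$ matrix functions by
\[
 V_{\alpha j}(a)=\frac{\zeta_\alpha(a)^j}{P'(\zeta_\alpha(a))},\qquad
 G_{jl}(a)=\sum_{P(\zeta)=a}\frac{\bar\zeta^j\zeta^l}{|P'(\zeta)|^2}.
\]
By Vandermonde's formula, $V$ is invertible near $\mathcal I$. Similarly, $G$ is real analytic and positive definite near $\partial E_\rho$. It is integrable on $E_\rho$.

Call a block matrix $A$ \emph{banded} if $|A_{kl}|\le C\theta^{|k-l|}$. Say that it has \emph{limit symbol} $\sum_kA_ku^k$ if $A_{n+k,n+l}\to A_{k-l}$ as $n\to\infty$.

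\begin{lemma}[Polynomial coordinates]\label{lem:coords}
The map $\Phi\mapsto\Delta x$ is an isomorphism of $\mathcal D$ onto $\ell^2(\N;\C^m)$, and
\[
 y=Yx,\qquad \norm\Phi^2=(\Delta x)^*N\Delta x .
\]
Here $Y$ and $N$ are invertible banded matrices. Their limit symbols, for $u\in\T$, are $V(u+u^{-1})$ and $G(\rho u+(\rho u)^{-1})$.
\end{lemma}
\begin{proof}
Insert $\frac1{t-\zeta}=\frac{P(t)-P(\zeta)}{t-\zeta}\cdot\frac1{P(t)-P(\zeta)}$ in Cauchy's formula. This shows that each holomorphic function on $\Omega$ is $\sum_{j<m}\zeta^j\phi_j(P(\zeta))$, for a unique holomorphic vector $\phi$ on $E_\rho$. Its squared $L^2$ norm is $\int_{E_\rho}\phi^*G\phi$. This is comparable to $\int_{E_\rho}|\phi|^2$, because the $L^2$ norm on a boundary collar bounds $\phi$ on the remaining compact set. The polynomials $\mathsf U_k$ form an orthogonal basis of the Bergman space of $E_\rho$, with squared norms $\pi(\rho^{2k}-\rho^{-2k})$. This proves the isomorphism and the invertibility of $N$.

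Explicitly,
\[
 N_{kl}=\frac{\sqrt{kl}}{\pi\rho^{k+l}}\int_{1<|u|<\rho}\overline{(u^k-u^{-k})}\,(u^l-u^{-l})\,G(u+u^{-1})\frac{\mathrm dA(u)}{|u|^2}.
\]
Choose $\rho_1<\rho$ so that $G(u+u^{-1})$ is real analytic for $\rho_1\le|u|\le\rho$. Its Fourier coefficients $G_k(t)$ on the circles $|u|=t$ of this collar are $O(\theta^{|k|})$. Hence
\[
 N_{kl}=2\sqrt{kl}\int_{\rho_1}^\rho(t/\rho)^{k+l}G_{k-l}(t)\frac{\mathrm dt}t+O(\theta^{k+l}),
\]
which gives the decay and the limit symbol.

On the $\alpha$th slit, with $a=u+u^{-1}$, we have $\mathrm d\Phi=(V\phi)_\alpha\dd a=\sum_ky_{\alpha,k}\mathsf U_k(a)\dd a$. If $V(u+u^{-1})=\sum_kV_ku^k$, it follows that $Y_{kl}=\sqrt{l/k}\,(V_{k-l}-V_{k+l})$. This matrix is banded with the stated symbol. Replacing $V$ by $V^{-1}$ gives its inverse.
\end{proof}

For $Z\in\mathcal Z$, the matrix $M=Y^\tr ZY$ is invertible and banded. Since $V_{-k}=V_k$, its limit symbol is $(V^\tr V)(u+u^{-1})$, which \emph{does not depend on the opening}. The form $x^\tr Mx'$ on $\mathcal D$ is compact and nondegenerate, so all its singular values are positive. By Takagi's factorisation, the multiplicity of a singular value $s$ is the real dimension of the space of solutions of
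\begin{equation}\label{eq:takagi}
 \overline{Mx}=s\,\Delta N\Delta x,\qquad \Delta x\in\ell^2 .
\end{equation}

\subsection{The limiting eigenvalue problem}\label{sec:limit}
To study \eqref{eq:takagi} at the scale $s=\rho^{-2n}\mu$, move the index $n$ to the origin. Let $M_n=(M_{n+k,n+l})$ and $N_n=(N_{n+k,n+l})$ act on the sequences in $\ell^2(\Z;\C^m)$ supported in $k>-n$. Let $M_\infty,N_\infty$ be the invertible Laurent operators defined by the limit symbols. Put
\[
 L=\diag\bigl(\min(1,\rho^{-k})\bigr),\qquad R=\diag\bigl(\min(1,\rho^k)\bigr),
\]
and, for $1\le n\le\infty$,
\begin{equation}\label{eq:pencil}
 A_n(\mu)\xi=L\,\overline{M_nL\xi}-\mu Q_n\xi,\qquad Q_n=RN_nR.
\end{equation}
The substitution $x_{n+k}=(L\xi)_k$ turns \eqref{eq:takagi} into $A_n(\mu)\xi=0$. We regard these as real-linear operators, with inner product $\langle\xi,\xi'\rangle=\Re(\xi^*\xi')$. They are self-adjoint and uniformly banded, and $Q_n$ is positive and injective. When extended by zero, $A_n(\mu)$ and $Q_n$ converge strongly to $A_\infty(\mu)$ and $Q_\infty$. We call $\mu>0$ an eigenvalue of $A_n$ if $A_n(\mu)$ has a kernel.

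\begin{lemma}[Uniform localisation]\label{lem:local}
For $\mu$ in a compact subset of $(0,\infty)$ and $1\le n\le\infty$, there are uniform constants $C,\ell,\theta$ such that
\begin{equation}\label{eq:apriori}
 \norm\xi\le C\norm{A_n(\mu)\xi}+C\sum_{|k|\le2\ell}|\xi_k|,
\end{equation}
and every null vector satisfies $|\xi_k|\le C\theta^{|k|}\norm\xi$. The constants depend on $Z$ only through its decay constants and $\norm{Z^{-1}}$.

If $n_i\to\infty$ (the value $\infty$ is allowed), $\mu^{(i)}\to\mu>0$, and unit vectors $\xi^{(i)}$ satisfy $A_{n_i}(\mu^{(i)})\xi^{(i)}\to0$, then a subsequence converges in norm to a null vector of $A_\infty(\mu)$.
\end{lemma}
\begin{proof}
Let $\pi_\pm$ be $\ell^{-1}$-Lipschitz cutoffs, equal to one for $\pm k\ge2\ell$ and to zero for $\pm k\le\ell$. Schur's test gives $\norm{[A_n,\pi_\pm]}\le C/\ell$. It also gives
\[
 \norm{A_n\pi_-\xi-\overline{M_n\pi_-\xi}}+\norm{A_n\pi_+\xi+\mu N_n\pi_+\xi}\le C\theta^\ell\norm\xi .
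\]
Since $M_n$ and $N_n$ are uniformly invertible, $\norm{\pi_\pm\xi}\le C\norm{A_n\xi}+C\ell^{-1}\norm\xi$. Taking $\ell$ large proves \eqref{eq:apriori}.

Conjugation by the weight $\exp(\delta\min(|k|,k_1))$ changes $A_n$ by $O(\delta)$, uniformly in $k_1$. Apply \eqref{eq:apriori} to a weighted null vector, take $\delta$ small, and let $k_1\to\infty$. This gives the decay.

Finally, pass to a weak limit $\xi$ of $\xi^{(i)}$. Strong convergence and self-adjointness give $A_\infty(\mu)\xi=0$. Applying \eqref{eq:apriori} to $\xi^{(i)}-1_{\{k>-n_i\}}\xi$ gives convergence in norm.
\end{proof}

By \eqref{eq:apriori}, each $A_n(\mu)$ is Fredholm of index zero. Null vectors for different eigenvalues are $Q_n$-orthogonal, so the compactness assertion shows that the eigenvalues of $A_\infty$ are discrete in $(0,\infty)$.

To a null vector $\xi$ of $A_\infty(\mu)$, associate
\[
 \psi(u)=\sum_{k\in\Z}(L\xi)_ku^k,\qquad y(u)=V(u+u^{-1})\psi(u).
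\]
Both are holomorphic near $\T$, and $\psi$ is also holomorphic in $1<|u|<\rho$. The coefficients $x=L\xi$ solve $\overline{M_\infty x}=\mu\Delta N_\infty\Delta x$. Hence $(\mu,\psi)\mapsto(\rho^{-2}\mu,u\psi)$ permutes the eigenpairs.

Choose $\mu_*>0$ that is not an eigenvalue of $A_\infty$. Let $\mu_1,\dots,\mu_p$ be the eigenvalues in $(\rho^{-2}\mu_*,\mu_*)$, with multiplicity. Let $\xi^j$ be corresponding unit null vectors, with functions $\psi^j,y^j$. Form the $p\times2m$ matrix
\begin{equation}\label{eq:Sigma}
 \Sigma(u)=\bigl(\,q^j_\alpha(u),\ q^j_\alpha(-u)\,\bigr)_{j,\alpha},\qquad q^j_\alpha=(y^j_\alpha)^2 .
\end{equation}

\begin{definition}
The pair $(P,\rho)$ is \emph{nondegenerate} if $p\le m$, the $\mu_j$ are distinct, and $\Sigma(u)$ has rank $p$ for some $u$.
\end{definition}

The rank is then $p$ outside a discrete set. Changing $\mu_*$ only permutes the rows and multiplies them by even powers of $u$ and by constants, so the definition does not depend on $\mu_*$.

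\begin{proposition}[Periodic asymptotics]\label{prop:asymp}
Let $(P,\rho)$ be nondegenerate and $Z\in\mathcal Z$. For large $n$, the eigenvalues of $A_n$ in $[\rho^{-2}\mu_*,\mu_*]$ are $p$ simple numbers $\mu_{n,j}\to\mu_j$, with unit null vectors $\xi^{n,j}\to\xi^j$. At $(\mu,\xi)=(\mu_{n,j},\xi^{n,j})$, the operators
\[
 \mathcal L(\eta,\tau)=A_n(\mu)\eta-\tau Q_n\xi,\qquad (\eta,\tau)\in\xi^\perp\times\R,
\]
have uniformly bounded inverses.
\end{proposition}
\begin{proof}
Form $\mathcal L$ along any sequence of pairs $(\mu,\xi)$ tending to $(\mu_j,\xi^j)$ as $n\to\infty$. Suppose that $\mathcal L(\eta,\tau)\to0$ along a subsequence, for unit vectors $(\eta,\tau)$. Since $A_n(\mu)\xi\to0$, pairing with $\xi$ gives $\tau\to0$. Lemma~\ref{lem:local} then produces a unit null vector of $A_\infty(\mu_j)$ orthogonal to $\xi^j$, contrary to simplicity. So $\mathcal L$ is uniformly bounded below for large $n$. It has index zero and is therefore invertible.

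Apply this with $\mu=\mu_j$ and with $\xi$ the truncation of $\xi^j$. The equation $A_n(\mu+\tau)(\xi+\eta)=0$ reads $\mathcal L(\eta,\tau)=\tau Q_n\eta-A_n(\mu)\xi$. The contraction principle gives a solution tending to zero, which defines $(\mu_{n,j},\xi^{n,j})$. If there were a further eigenvector for infinitely many $n$, we could choose it $Q_n$-orthogonal to all the $\xi^{n,j}$. By Lemma~\ref{lem:local}, a subsequence would converge to some $\pm\xi^j$, which is impossible.
\end{proof}

Thus $p\ge1$, and all but finitely many singular values are the simple values
\[
 s_{n,j}=\rho^{-2n}\mu_{n,j},\qquad n\ge n_0,\quad 1\le j\le p.
\]
Let $y^{n,j}=Yx^{n,j}$, where $x^{n,j}_{n+k}=(L\xi^{n,j})_k$. If $y^j_k$ are the Laurent coefficients of $y^j$, then
\begin{equation}\label{eq:ydecay}
 |y^{n,j}_{n+k}|\le C\theta^{|k|},\qquad y^{n,j}_{n+k}\to y^j_k\quad(n\to\infty).
\end{equation}

\subsection{Nondegenerate slits}\label{sec:nondeg}
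The symmetric slits in Lemma~\ref{lem:approx} need not be nondegenerate. We verify nondegeneracy for large $\rho$, where the eigenfunctions are close to monomials, and then continue analytically in $\rho$.

\begin{proposition}[Density of nondegenerate data]\label{prop:dense}
Every pair $(P,\rho)$ with $P$ real is a limit of nondegenerate pairs with real polynomials.
\end{proposition}
\begin{proof}
\emph{1. Choice of the polynomial.} Let $\mathcal P$ be the open set of monic polynomials of degree $m$ with no critical value in $\mathcal I$. The dilation $P\mapsto tP(t^{-1/m}\zeta)$ multiplies critical values by $t$, and preserves $\mathcal P$ for $t\ge1$. Any two members of $\mathcal P$ are joined by a path of monic polynomials with simple zeros, and a large dilation moves that path into $\mathcal P$. So $\mathcal P$ is connected.

Number the coordinates $x_{k,j}$ by the single index $l=mk+j\in\Z$. Call $P$ \emph{normal} if the compression of $M_\infty$ to $\{l<i\}$ is invertible for every $i$. By periodicity these are $m$ conditions. Up to finitely many rows and columns, each compression is a block Toeplitz operator with symbol
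\[
 (V^\tr V)_{jj'}(u+u^{-1})=\sum_{P(\zeta)=u+u^{-1}}\frac{\zeta^{j+j'}}{P'(\zeta)^2}.
\]
This symbol is invertible and holomorphic in $P$. Its determinant has winding number zero, being invariant under $u\mapsto u^{-1}$. The compressions are thus Fredholm of index zero \cite[Chapter~6]{BS}, and the non-normal polynomials form an analytic subset of $\mathcal P$. This subset is proper: for a large dilation of a polynomial with simple real zeros, $V$ is real on $\mathcal I$ and $M_\infty$ is positive definite. A proper analytic subset of the connected set $\mathcal P$ contains no open set of real polynomials. We may therefore assume that $P$ is normal, and we keep it fixed.

\emph{2. Large ellipses.} Put $\varrho=\rho^{1/m}$ and let $\varrho\to\infty$. For $|u|=\rho$, the roots of $P(\zeta)=u+u^{-1}$ are the $m$th roots of $u$, up to factors $1+O(\varrho^{-1})$. Summing over them in $G$ gives
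\[
 \Delta N_\infty\Delta=c\,\diag(\varrho^l)\,\widetilde N\,\diag(\varrho^l),\qquad
 c=m^{-1}\varrho^{2-2m},\qquad \norm{\widetilde N-I}\le C/\varrho .
\]
Given an eigenpair, choose $i$ so that $\nu=\mu c\varrho^{2i}\in[\varrho^{-1},\varrho)$. Multiplying $\psi$ by a power of $u$, we may assume $0\le i<m$. Put $\eta_l=\varrho^{l-i}x_l$, and normalise $\norm\eta=1$. The equation is
\[
 \overline{(M_\infty x)_l}=\nu\varrho^{l-i}(\widetilde N\eta)_l,
\]
and we know that $|x_i|\le1$ and $\norm{x_{>i}}\le\varrho^{-1}$.

By normality, the rows $l<i$ give $\norm{x_{<i}}\le C$, and hence $\norm{\eta_{<i}}\le C/\varrho$. The rows $l\le i$ give $\norm x\le C(\nu+\varrho^{-1})\le2C\nu$. The rows $l>i$ then give $\norm{(\widetilde N\eta)_{>i}}\le C/\varrho$. Therefore $\eta$ is within $C/\varrho$ of a unimodular multiple of the $i$th coordinate vector.

Multiplication by $\ii$ changes the sign of $\mu$ in the equation. So real orthogonality of eigenvectors with positive eigenvalues implies complex orthogonality, for the form $\Delta N_\infty\Delta$. For large $\varrho$, each $i$ consequently occurs for at most one eigenvector of an orthogonal system. Thus $p\le m$, and the eigenvalues are simple.

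For the rank condition, note that
\[
 y_\alpha(u)=\frac{\widetilde\psi(\zeta_\alpha,u)}{P'(\zeta_\alpha)},\qquad
 \widetilde\psi(\zeta,u)=\sum_{k,j}x_{mk+j}\,u^k\zeta^j .
\]
The entries of $\Sigma$ therefore continue analytically through $1<|u|<\rho$, along paths that avoid finitely many branch points. It suffices to check the rank at $u=\rho/2$. Over $\pm\rho/2$, the $2m$ roots are
\[
 \zeta=(\rho/2)^{1/m}e^{\pi\ii t/m}\bigl(1+O(\varrho^{-1})\bigr),\qquad 0\le t<2m.
\]
We have $|x_l|\le C$ for $l<i$, and $|x_l|\le C\varrho^{i-l-1}$ for $l>i$. Summing geometric series gives $\widetilde\psi=\zeta^i(x_i+O(\varrho^{-1}))$ at these roots. After rescaling rows and columns, the rows of $\Sigma$ are within $O(\varrho^{-1})$ of the vectors $(e^{2\pi\ii\,it/m})_t$, for distinct $i\in\{0,\dots,m-1\}$. These vectors are orthogonal. Hence $(P,\rho)$ is nondegenerate for all large $\rho$.

\emph{3. Continuation.} The admissible values of $\rho$ form a half-line, on which $L$, $R$ and $N_\infty$ are analytic in operator norm. Fix $\rho_1$ on it and a corresponding $\mu_*$. With $F=N_\infty^{1/2}R$, we have $A_\infty(\mu)=A_\infty(\mu_*)-(\mu-\mu_*)F^*F$. For $\rho$ near $\rho_1$, the operator $FA_\infty(\mu_*)^{-1}F^*$ is bounded, self-adjoint and analytic in $\rho$. For positive $\mu\ne\mu_*$, the number $(\mu-\mu_*)^{-1}$ is in its spectrum exactly when $\mu$ is an eigenvalue of $A_\infty$. Its eigenvectors $\eta$ correspond to the null vectors $A_\infty(\mu_*)^{-1}F^*\eta$.

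These spectral points are isolated and of finite multiplicity. By Rellich's theorem \cite[Chapter~VII, Section~3]{Kato}, $p$ is locally constant, and the $\mu_j$ and $\xi^j$ can be chosen analytic on an interval about $\rho_1$. The differences $\mu_j-\mu_{j'}$ are then analytic in $\rho$, and so is each minor of $\Sigma(u)$ for fixed $|u|>1$ close to one. On this interval, the nondegenerate values are therefore either absent or form the complement of a discrete set. Step~2 and connectedness exclude the first alternative everywhere.
\end{proof}

\subsection{Differentiated spectral estimates}\label{sec:estimates}
Fix nondegenerate data and an opening $\Psi$, with matrix $Z$.

We add one auxiliary row to $\Sigma$, to detect isospectral directions. Choose $u_0\notin\R\cup\ii\R$ at which $\Sigma$ has rank $p$. Since $p<2m$, there is a vector $y^{p+1}(u)$ of Laurent polynomials whose row \eqref{eq:Sigma} is independent of the others at $u_0$. In the real case, conjugation permutes the slits, $\alpha\mapsto\bar\alpha$. Since $\pm u_0,\pm\bar u_0$ are distinct, we can then also require $y^{p+1}_{\bar\alpha}(u)=\overline{y^{p+1}_\alpha(\bar u)}$. Put $y^{n,p+1}_{n+k}=y^{p+1}_k$, and from now on let $\Sigma$ have $p+1$ rows.

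Fix $\theta$ so that \eqref{eq:ydecay}, the decay of $Z-I$ and the extension of the $\Psi_\alpha$ all hold. Choose $\kappa\in(\theta,1)$ so that $\Sigma$ has rank $p+1$ on the whole circle $|u|=\kappa$. Set
\[
 \omega_k=\kappa^k/k,\qquad \norm X_\omega=\sup_{k,l}\frac{|X_{kl}|}{\omega_k\omega_l}.
\]
For a complex symmetric matrix $X$, let $s_{n,j}(X)$ be the singular value of the form with matrix $Z+X$ that has the same position in the ordered list as $s_{n,j}$.

\begin{lemma}[Analytic dependence of the tail]\label{lem:tail}
For large $n_0$ and small $\norm X_\omega$, the values $s_{n,j}(X)$ with $n\ge n_0$ are simple, and
\[
 \Lambda(X)=\Bigl(\omega_n^{-2}\log\frac{s_{n,j}(X)}{s_{n,j}}\Bigr)_{n\ge n_0,\ j\le p}
\]
is a real-analytic map into $\ell^\infty$. Its differential at zero has components
\[
 c_{n,j}\,\omega_n^{-2}\,\Re\bigl((y^{n,j})^\tr Xy^{n,j}\bigr),\qquad C^{-1}\le c_{n,j}\le C.
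\]
\end{lemma}
\begin{proof}
Write $(\mu,\xi)=(\mu_{n,j},\xi^{n,j})$. The perturbation adds to $A_n$ a self-adjoint operator $\widetilde X$, the shift of $Y^\tr XY$ inserted in the first term of \eqref{eq:pencil}. By \eqref{eq:ydecay}, $\sum_k\omega_k|y^{n,j}_k|\le C\omega_n$. Hence
\[
 \norm{\widetilde X}\le C\norm X_\omega,\qquad
 \norm{\widetilde X\xi}\le C\omega_n\norm X_\omega,\qquad
 |\langle\widetilde X\xi,\xi\rangle|\le C\omega_n^2\norm X_\omega .
\]
Complexify both the Hilbert space and the real vector space of matrices $X$; these bounds persist. The equation for an eigenpair $(\mu+\tau,\xi+\eta)$ is
\[
 \mathcal L(\eta,\tau)=\tau Q_n\eta-\widetilde X\xi-\widetilde X\eta .
\]
By Proposition~\ref{prop:asymp} and the contraction principle, it has a holomorphic solution on a ball independent of $n,j$, with $\norm\eta+|\tau|\le C\omega_n\norm X_\omega$. Pairing with $\xi$, bilinearly, gives
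\[
 \tau\langle Q_n(\xi+\eta),\xi\rangle=\langle\widetilde X\xi,\xi\rangle+\langle\eta,\widetilde X\xi\rangle .
\]
Since $\langle Q_n\xi,\xi\rangle$ is bounded below, $|\tau|\le C\omega_n^2\norm X_\omega$. The functions $\omega_n^{-2}\log(1+\tau/\mu)$ are thus holomorphic and uniformly bounded on a common ball. By Cauchy's estimates they define a holomorphic map into $\ell^\infty$. The last display also gives its differential, with $c_{n,j}^{-1}=\mu\langle Q_n\xi,\xi\rangle$.

For real parameters, $A_n(\mu+\tau)+\widetilde X$ remains injective on $\xi^\perp$. So $\rho^{-2n}(\mu+\tau)$ is a simple singular value throughout the ball. Ordered singular values are continuous, and it follows that this one keeps its position in the list.
\end{proof}

We next realise enough perturbations $X$ geometrically. For $d=1,2$, let $\mathcal A_d$ be the space of Laurent series in $d$ variables with norm
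\[
 \sup_{\mathbf k\in\Z^d}\kappa^{-|\mathbf k|}(1+|\mathbf k|)^3|c_{\mathbf k}|,\qquad |\mathbf k|=\textstyle\sum_i|k_i|.
\]
Multiplication is continuous, because $(1+|\mathbf k|)^{-3}$ is summable. The divided difference maps $\mathcal A_1$ boundedly into $\mathcal A_2$, as one sees on monomials.

Let $\mathcal V$ be the Banach space of holomorphic functions $v$ on $U$, with $v(\infty)=0$, such that every $v\circ\Psi_\alpha$ extends to an element of $\mathcal A_1$. Such a function extends to $U_\kappa=U\cup\bigcup_\alpha\Psi_\alpha(\{\kappa<|u|\le1\})$. In each pair of coordinates $z=\Psi_\alpha(u)$, $z'=\Psi_{\alpha'}(u')$, the quotient $(v(z)-v(z'))/(z-z')$ has $\mathcal A_2$ norm at most $C\norm v$. By the maximum principle, it is bounded by $C\norm v$ on $U_\kappa\times U_\kappa$. For small $v$, therefore, $z+v(z)$ is univalent on $U_\kappa$, and
\[
 \Psi_v=\Psi+v\circ\Psi
\]
is an opening of the same slits. Its Grunsky kernel differs from that of $\Psi$ by the mixed derivative of
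\[
 K=\log\Bigl(1+\frac{v(z)-v(z')}{z-z'}\Bigr),
\]
which is an analytic function of $v$ with values in $\mathcal A_2$. Integrating by parts in $\beta$ shows that its matrix is $Z+X(v)$, where
\begin{equation}\label{eq:X}
 X(v)_{kl}=\sqrt{kl}\,\bigl(K_{-k,-l}-K_{-k,l}-K_{k,-l}+K_{k,l}\bigr).
\end{equation}
Here $K_{k,l}$ is the $m\times m$ block of Laurent coefficients. Since $\sqrt{kl}\,(k+l)^{-3}\le(kl)^{-1}$, the map $v\mapsto X(v)$ is analytic for the norm $\norm\cdot_\omega$. Let $\dot X$ be its differential at zero.

\begin{proposition}[A bounded right inverse]\label{prop:right}
For large $n_0$, the map
\[
 \mathcal Jv=\bigl(\omega_n^{-2}(y^{n,j})^\tr\dot X(v)\,y^{n,j}\bigr)_{n\ge n_0,\ j\le p+1}
\]
from $\mathcal V$ to the complex space $\ell^\infty$ has a bounded right inverse.
\end{proposition}
\begin{proof}
\emph{1. Hankel perturbations.} Let $h=(h_{\alpha,k})_{k\in\Z}$ satisfy $|h_{\alpha,k}|\le\norm h\kappa^k(1+|k|)^{-3}$. Put $\widetilde h_\alpha(u)=-\sum_{k\ge2}h_{\alpha,k}u^{1-k}$, and define
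\[
 v_h(z)=-\sum_\alpha\frac1{2\pi\ii}\oint_\T\frac{\widetilde h_\alpha(u')\,\Psi_\alpha'(u')^2}{\Psi_\alpha(u')-z}\dd u',\qquad z\in U.
\]
Call a function \emph{regular} if it is holomorphic and $O(\norm h)$ on $\theta\le|u|\le\theta^{-1}$, in each of its variables. We have
\[
 \frac{\Psi_\alpha'(u)}{\Psi_\alpha(u)-\Psi_\alpha(u')}=\frac1{u-u'}+k_\alpha(u,u'),
\]
with $k_\alpha$ holomorphic on that annulus in both variables. So $v_h\circ\Psi_\alpha$ is the part of $\Psi_\alpha'\widetilde h_\alpha$ with negative powers, plus a regular function. The part with nonnegative powers is itself regular. Thus $v_h\circ\Psi_\alpha-\Psi_\alpha'\widetilde h_\alpha$ is regular, and $\norm{v_h}\le C\norm h$.

For $\alpha=\alpha'$, the linear part of $K$ is consequently
\[
 \frac{\widetilde h_\alpha(u)-\widetilde h_\alpha(u')}{u-u'}
 +\widetilde h_\alpha(u)k_\alpha(u,u')+\widetilde h_\alpha(u')k_\alpha(u',u)+\text{a regular function}.
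\]
For $\alpha\ne\alpha'$, only terms of the last three types occur. The first term equals $\sum_{k,l\ge1}h_{\alpha,k+l}u^{-k}u'^{-l}$. By \eqref{eq:X},
\[
 \dot X(v_h)_{kl}=\sqrt{kl}\,\diag_\alpha(h_{\alpha,k+l})
 +O\bigl(\norm h\sqrt{kl}\,(\kappa^k\theta^l+\theta^k\kappa^l)\bigr).
\]

\emph{2. The limiting differential.} By \eqref{eq:ydecay}, the error term contributes $O(n^4(\theta/\kappa)^n)\norm h$ to $(\mathcal Jv_h)_{n,j}$. The main term contributes
\[
 \sum_\alpha\sum_{k,l>-n}\frac{\sqrt{(n+k)(n+l)}}n\,
 \bigl(n\omega_n^{-2}h_{\alpha,2n+k+l}\bigr)\,y^{n,j}_{\alpha,n+k}\,y^{n,j}_{\alpha,n+l}.
\]
For all $k,l\in\Z$, the factor in parentheses is at most $\norm h\kappa^{k+l}(1+|k+l|)^3$ in modulus. Since $\theta<\kappa$, dominated convergence gives, uniformly in $h$,
\begin{equation}\label{eq:model}
 (\mathcal Jv_h)_{n,j}=n\omega_n^{-2}\sum_\alpha\sum_{l\in\Z}q^j_{\alpha,l}\,h_{\alpha,2n+l}+o(1)\norm h
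 \qquad(n\to\infty),
\end{equation}
where $q^j_\alpha(u)=\sum_lq^j_{\alpha,l}u^l$. The double sum is the coefficient of $u^{-2n}$ in $\sum_\alpha q^j_\alpha h_\alpha$ on $|u|=\kappa$, where $h_\alpha(u)=\sum_kh_{\alpha,k}u^{-k}$.

\emph{3. Inversion.} Given $t\in\ell^\infty$, put $\mathbf t_j(u)=\sum_nt_{n,j}\,n^{-1}\omega_n^2u^{-2n}$. On $|u|=\kappa$, this function is even and has Fourier coefficients $O(\norm t\,n^{-3})$. On the same circle, $\Gamma=\Sigma\Sigma^*$ is even, smooth and invertible. Define
\[
 h_\alpha(u)=2\sum_j\overline{q^j_\alpha(u)}\,\bigl(\Gamma(u)^{-1}\mathbf t(u)\bigr)_j .
\]
Smooth multipliers preserve cubic decay of Fourier coefficients, so $\norm h\le C\norm t$. The even part of $\sum_\alpha q^j_\alpha h_\alpha$ is $(\Gamma\Gamma^{-1}\mathbf t)_j=\mathbf t_j$. By \eqref{eq:model}, $(\mathcal Jv_h)_{n,j}=t_{n,j}+o(1)\norm t$. On sequences indexed by $n\ge n_0$, with $n_0$ large, the operator $t\mapsto\mathcal Jv_h$ is therefore within $1/2$ of the identity.
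\end{proof}

\subsection{Proof of the isospectral theorem}
Let $\mathcal W$ be $\mathcal V$, regarded as a real space. In the real case, let it instead be the subspace fixed by the involution $v^\#(z)=\overline{v(\bar z)}$. Write $D_v$ for the domain bounded by $\Psi_v(\T)$. We first remove M\"obius equivalences.

\begin{lemma}[Inequivalence]\label{lem:mobius}
Every sufficiently small ball about zero in $\mathcal W$ contains a nonempty open set on which the domains $D_v$ are pairwise inequivalent.
\end{lemma}
\begin{proof}
\emph{1. Maps near the identity.} Suppose that $T(\partial D_v)=\partial D_{v'}$, with $v,v'$ small and $T$ in a small fixed neighbourhood of the identity. Then $\widehat T=\Psi_{v'}^{-1}\circ T\circ\Psi_v$ is a M\"obius map preserving $\D$. This formula persists, by continuation, outside thin neighbourhoods of the slits. On a fixed annulus about $\T$, the function
\[
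 \widetilde u=(\Psi_{v'}\circ w_\alpha)^{-1}\circ T\circ(\Psi_v\circ w_\alpha)
\]
is univalent and close to the identity, where we use the reflected extensions. The identity $w_\alpha\circ\widetilde u=\widehat T\circ w_\alpha$ holds on the outer part of the annulus, hence on all of it. The only critical points of $w_\alpha$ are $\pm1$, so $\widetilde u(\pm1)=\pm1$. Thus $\widehat T$ fixes both ends of a slit and is the identity. The normalisation at infinity now gives $T=\mathrm{id}$ and $v=v'$.

\emph{2. Compactness.} Suppose that $v_i,v_i'\to v$ and $T_i(\partial D_{v_i})=\partial D_{v_i'}$. Each $T_i$ is a dilation composed on both sides with isometries of the sphere. If the dilation factors degenerated, then $\partial D_v$ would be a limit of blow-ups of $C^1$-convergent curves, and so a circle. This is impossible, since its Grunsky operator is injective. So a subsequence of $T_i$ converges to an element of the group $\Sym(v)$ of extended M\"obius maps preserving $\partial D_v$.

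\emph{3. Conclusion.} By Steps~1 and~2, each $\Sym(v)$ is discrete and compact, hence finite. Choose $v_1$ in the ball with $\Sym(v_1)$ of least order. For $v$ near $v_1$, every element of $\Sym(v)$ is close to an element of $\Sym(v_1)$, and Step~1 makes this correspondence injective. By minimality it is bijective. Now let $T(\partial D_v)=\partial D_{v'}$, with $v,v'$ near $v_1$. By Step~2, $T$ is close to an element of $\Sym(v_1)$, hence to some $T'\in\Sym(v)$. Step~1, applied to $TT'^{-1}$, gives $v=v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:approx} and Proposition~\ref{prop:dense}, there is an opening $\Psi$ of nondegenerate slits within $\varepsilon/2$ of $\Psi_0$. It is real if $\Psi_0$ is. Part~(i) holds for $\Psi_v$ when $v$ is small.

Write $\Lambda(v)=\Lambda(X(v))$. By Lemma~\ref{lem:tail} and Proposition~\ref{prop:right}, the map
\[
 v\mapsto\Bigl(\mathrm d\Lambda(0)v,\ \bigl(\Re(\mathcal Jv)_{n,p+1}\bigr)_{n\ge n_0}\Bigr)
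\]
has a bounded right inverse, from real bounded sequences to $\mathcal V$. In the real case this map is invariant under $v\mapsto v^\#$. For the first component, this holds because reflection preserves the spectrum. For the second, it follows from \eqref{eq:X} and the symmetry of $y^{p+1}$. Averaging the right inverse therefore gives one with values in $\mathcal W$. In both cases, $\mathrm d\Lambda(0)$ maps $\mathcal W$ onto $\ell^\infty$ with complemented, infinite-dimensional kernel. By the inverse function theorem, $\Lambda$ is a linear projection in an analytic chart near zero.

Let $s_1,\dots,s_{k_0}$ be the singular values not recorded by $\Lambda$. They remain separated from the others, since $s_{k_0+1}$ remains simple. The power sums
\[
 \Pi_i(v)=\sum_{k\le k_0}s_k(v)^{2i},\qquad 1\le i\le k_0,
\]
are thus traces of powers of $B^*B$ against an analytic Riesz projection, and are real analytic. Two domains $D_v$ are isospectral exactly when they have the same $\Lambda$ and $\Pi$.

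In the open set of Lemma~\ref{lem:mobius}, choose a point where the rank of $\mathrm d\Pi$ on $\ker\mathrm d\Lambda$ is maximal, say $d$. Choose $d$ components $\Pi'$ whose differentials are independent on that kernel. Near this point, $\avec=(\Lambda,\Pi')$ is the first coordinate of an analytic chart $(\avec,\bvec)$, which we restrict to a product of balls. The second coordinate ranges in a space of finite codimension in $\ker\mathrm d\Lambda(0)$, so it is infinite-dimensional. By maximality of $d$, we have $\partial_{\bvec}\Pi=0$ throughout the chart. The spectrum is therefore a function of $\avec$, and it determines $\avec$. This proves (ii), and Lemma~\ref{lem:mobius} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
If $\Psi$ is the exterior map of $D$, then $t^{-1}\Psi(tw)\to\Psi$ in $C^\infty(\T)$ as $t\downarrow1$. Apply Theorem~\ref{thm:main} to one of these maps, and fix $\avec$. Cauchy's estimates give closeness in every prescribed $C^k$ norm, which preserves positive curvature. For finitely many further functionals, choose $\bvec$ where their differential has maximal rank. By the constant rank theorem, their level set near $\bvec$ is an analytic submanifold of finite codimension.
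\end{proof}

\section{Domains with the same spectral tail}\label{sec:tails}
The limiting problem depends on the slits but not on their opening. Since unrelated domains can be approximated with the same slits, their small eigenvalues can be matched exactly.

\begin{theorem}[Common spectral tails]\label{thm:tails}
Let $D_1,\dots,D_J$ be smooth Jordan domains. There are analytic domains $\widetilde D_1,\dots,\widetilde D_J$, arbitrarily close to them in $C^\infty$, and an index $k_1$ such that
\[
 \lambda_k(\widetilde D_1)=\cdots=\lambda_k(\widetilde D_J)>0\qquad\text{for all }k\ge k_1 .
\]
\end{theorem}
\begin{proof}
After separate similarities, approximate the domains by openings of the same nondegenerate slits, using Lemma~\ref{lem:approx} and Proposition~\ref{prop:dense}. It suffices to take two of these openings, $\Psi$ and $\widehat\Psi$, and to match the tail of $\widehat\Psi$ by a small change in $\Psi$. Mark the quantities belonging to $\widehat\Psi$ by a hat, and choose $\theta$ to serve both openings.

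Pairing each eigenvalue equation with the other null vector gives
\[
 (\widehat\mu_{n,j}-\mu_{n,j})\langle Q_n\xi^{n,j},\widehat\xi^{\,n,j}\rangle
 =\Re\bigl((y^{n,j})^\tr(\widehat Z-Z)\widehat y^{\,n,j}\bigr)=O(n^2\theta^{2n}).
\]
The inner product tends to a positive limit. Hence $t_{n,j}=\omega_n^{-2}\log(\widehat s_{n,j}/s_{n,j})$ tends to zero. Replace $t_{n,j}$ by zero for $n<n_1$. For large $n_1$, the resulting sequence is arbitrarily small in $\ell^\infty$. Since $\Lambda$ is a submersion, it equals $\Lambda(v)$ for an arbitrarily small $v$. The opening $\Psi_v$ then has singular values $\widehat s_{n,j}$ for all $n\ge n_1$.

It remains to show that $s_{n,j}$ and $\widehat s_{n,j}$ have the same position in their ordered lists. By the analytic Fredholm theorem, $Z_z=(1-z)Z+z\widehat Z$ is invertible for $z$ outside a discrete subset of $\C$. Join $0$ to $1$ by a path avoiding this set. The estimates and the compactness argument of Lemma~\ref{lem:local} are uniform along the path. For large $n$, therefore, $\rho^{-2n}\mu_*$ is not a singular value at any point of the path, and the number of singular values above it is constant. This identifies the positions.
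\end{proof}

\begin{corollary}[No continuous asymptotic invariants]
Let $\mathcal F$ be a real functional on smooth Jordan domains that is continuous in $C^\infty$. Suppose that $\mathcal F(D)=\mathcal F(D')$ whenever $\lambda_k(D)=\lambda_k(D')$ for all large $k$. Then $\mathcal F$ is constant.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:tails} to any two domains and pass to the limit.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
No open set of smooth Jordan domains is a uniqueness class for the NP spectrum modulo M\"obius transformations. This remains true among strictly convex domains, among domains with an axis of symmetry, and after finitely many analytic measurements are added to the data.

The results concern density. They do not say that the original domain has an isospectral partner, and the disk has none beyond its M\"obius images, since only its Grunsky operator vanishes. Nor do they decide whether a Baire generic smooth domain is determined by its spectrum. The neighbourhoods we construct are open only in spaces adapted to the slits, and the analytic continuation in Proposition~\ref{prop:dense} gives no effective bound on their size.

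Finally, the proof prescribes all but finitely many eigenvalues independently, within the weights $\omega_n^2$. Whether the remaining eigenvalues can be prescribed as well, for a dense set of domains, is left open.

\end{document}
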